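# Extremal ternary self-dual codes of length 48 whose automorphism group has order not dividing 96

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nebe proved that an extremal ternary self-dual code of length 48 with an automorphism of prime order $p\ge5$ is the extended quadratic residue code or the Pless symmetry code. We prove the same conclusion whenever the order of the monomial automorphism group does not divide 96. The main step shows that the Pless code is the only such code whose group has order divisible by 64.

## 1. Introduction

A self-dual code in $\mathbb F_3^n$ has all weights divisible by 3 and minimum weight at most $3\lfloor n/12\rfloor+3$. It is *extremal* if equality holds. Equivalences and automorphisms are monomial, so $-1$ is always an automorphism. Two extremal codes of length 48 are known: the extended quadratic residue code $Q_{48}$ and the Pless symmetry code $P_{48}$. Their groups have orders
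$$|\mathrm{Aut}(Q_{48})|=2^5\cdot3\cdot23\cdot47,\qquad |\mathrm{Aut}(P_{48})|=2^6\cdot3\cdot11\cdot23 .$$

To my knowledge, the best previous classification result is the following (see also the summary in [T, §4]).

**Theorem** (Nebe [N, Theorem 3.1]). *An extremal ternary self-dual code of length 48 with an automorphism of prime order $p\ge5$ is equivalent to $Q_{48}$ or $P_{48}$.*

So the group of any further code has order $2^a3^b$. We show that $a\le5$ and $b\le1$.

**Theorem 1.** *Let $C$ be an extremal ternary self-dual code of length 48, and let $G=\mathrm{Aut}(C)$.*

*(a) An element of order 3 in $G$ fixes no coordinate. Hence $9\nmid|G|$.*

*(b) If $64$ divides $|G|$, then $C$ is equivalent to $P_{48}$.*

*(c) Either $C$ is equivalent to $Q_{48}$ or $P_{48}$, or $|G|$ divides $96$.*

Part (c) follows from (a), (b) and Nebe's theorem. In (b), 64 cannot be replaced by 32, as $Q_{48}$ shows.

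By (c), the permutation group induced on the coordinates of any further code has order dividing 48. In particular, $Q_{48}$ and $P_{48}$ are the only extremal codes of length 48 for which this permutation group is transitive but not regular. We do not decide whether a further code exists.

Parts (b) and (c) are the main new results. Concerning (a), a comment in the arXiv source of [N] announces without proof that an automorphism of order 3 has 0 or 3 fixed points. Eisenbarth and Nebe [EN] studied automorphisms of order 3 using chain rings and settled length 36. Part (a) may overlap with that line of work, and I claim no priority for it on its own. We give a short direct proof using Delsarte's moment method [D]. Decomposing a code into eigenspaces, as in §3, is a standard technique also used in [N].

### Results used

Besides Nebe's theorem, we use the following published facts. Some of them were proved by computer. All calculations in this paper can be checked by hand.

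**F1** ([N, Proposition 3.6]). An involution $g\ne-1$ in $G$ has one of two types.

- *Type I:* $g$ fixes no coordinate.
- *Type II:* $g$ fixes exactly four coordinates, acting by $+1$ on two of them and by $-1$ on the other two.

**F2** (Munemasa and Tamura [MT, §4]). The words of weight 48 in $C$ are $\pm h_1,\dots,\pm h_{48}$. Read as real $\pm1$-vectors, the $h_i$ are the rows of a Hadamard matrix.

**F3** ([LPS], [P]; see also [T]). The extremal codes of length 24 are $Q_{24}$ and $P_{24}$, up to equivalence. Each has 48 words of weight 24. Write $\Gamma(A)$ for the permutation group induced by $\mathrm{Aut}(A)$ on the coordinates of a code $A$. Then:

- $\Gamma(Q_{24})=\mathrm{PSL}_2(23)$, acting on the projective line.
- $\Gamma(P_{24})=\mathrm{PGL}_2(11)\times\langle z\rangle$, acting on two copies of the projective line, which $z$ interchanges.

**F4.** The only extremal code of length 12 is the Golay code, whose supports of size 6 form a Steiner system $S(5,6,12)$. By Kramer and Mesner [KM], a 12-set does not carry three pairwise disjoint systems $S(5,6,12)$.

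We also note that an extremal code of length 24 or 48 has no diagonal automorphisms other than $\pm1$. Otherwise it would have a self-dual direct summand of at most half the length, whose minimum weight would be too small.

## 2. Elements of order 3

We prove Theorem 1(a). Let $\rho\in G$ have order 3. After sign changes, $\rho$ is a permutation with $m$ cycles of length 3 and $48-3m$ fixed points. We must show that $m=16$.

By F2, $\rho$ acts as a signed permutation on the real basis $h_1,\dots,h_{48}$. Comparing traces shows that it fixes exactly $48-3m$ of the $h_i$. If $h_i$ is not fixed, it is orthogonal to $\rho h_i$, so $\|h_i-\rho h_i\|^2=96$. Each 3-cycle contributes 0 or 8 to this number. Hence $m\ge12$.

Let $K\le\mathbb F_3^m$ be the image of $C$ under the map that sums the entries on each 3-cycle. For $k\in\mathbb F_3^m$, let $\hat k\in\mathbb F_3^{48}$ be equal to $k_j$ on the $j$-th cycle and to 0 on the fixed points.

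We have $k\in K^\perp$ if and only if $\hat k\in C^\perp=C$. So $K^\perp$ has minimum weight at least 5. Since $(1+\rho+\rho^2)C\subseteq C$, we also have $K\subseteq K^\perp$. Thus the nonzero weights of $K$ lie in $\{6,9,12,15\}$.

**The case $m=12$.** Put $V=\mathbb F_3^{48}$. As $V/C$ is the dual module of $C$,
$$24=\dim V^\rho\le\dim C^\rho+\dim(V/C)^\rho=2\dim C^\rho .$$
So $C^\rho$ has a 2-dimensional subcode vanishing on ten given cycles. This subcode is supported on at most 18 coordinates. The average weight of its nonzero words is at most $\frac34\cdot18<15$, a contradiction.

**The cases $m=13,14$.** Put $\varphi(w)=w(w-6)(w-9)(w-12)$. Then $\varphi(\mathrm{wt}\,v)=0$ for all $v\in K$. Since $K^\perp$ has minimum weight at least 5, the entries of $K$ in any four coordinates are uniformly distributed. So $\varphi(\mathrm{wt}\,v)$ has the same mean on $K$ as on $\mathbb F_3^m$. The latter mean is
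$$3^{-m}\sum_w\binom mw2^w\varphi(w)=\frac{8m(m-11)(m-12)(2m-29)}{81}\ne0,$$
a contradiction.

**The case $m=15$.** Exactly three of the $h_i$ are fixed. Let $h$ be one of them, and let $b\in\mathbb F_3^{15}$ list its values on the cycles.

For $k\in K^\perp$, the codeword $h+\hat k$ is fixed by $\rho$, agrees with $h$ on the three fixed coordinates, and has weight $3\,\mathrm{wt}(b+k)+3$. Hence the coset $b+K^\perp$ has minimum weight at least 4, and the number $N$ of its vectors of weight 15 is at most 3.

Let $\omega=e^{2\pi i/3}$ and
$$\beta_w=\sum_{v\in K,\ \mathrm{wt}\,v=w}\omega^{v\cdot b}.$$
If $\mathrm{wt}\,e\le3$, then $b+e\notin K^\perp$, so $\sum_{v\in K}\omega^{v\cdot(b+e)}=0$. For $j\le3$, the function $(\mathrm{wt}\,v)^j$ is a linear combination of the characters $\omega^{v\cdot e}$ with $\mathrm{wt}\,e\le3$. Therefore $\sum_w\beta_ww^j=0$ for $j=0,1,2,3$. With $\beta_0=1$, these equations give
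$$(\beta_6,\beta_9,\beta_{12},\beta_{15})=(-10,\,20,\,-15,\,4).$$
By orthogonality of characters,
$$N=\frac1{|K|}\sum_w(-1)^w2^{15-w}\beta_w=\frac{32768-5120-1280-120-4}{|K|}=\frac{26244}{|K|}.$$
Since $K$ is self-orthogonal, $|K|\le3^7$. Thus $N\ge12$, a contradiction.

Hence $m=16$. A Sylow 3-subgroup of $G$ therefore acts freely on the 48 coordinates and has order at most 3. ∎

## 3. A pair of codes of length 24

From now on, assume that $64$ divides $|G|$.

A subgroup of order 64 cannot act freely on the 96 words of weight 48. So some involution $\tau$ fixes such a word. Then $\tau$ acts by $-1$ on no fixed coordinate, so it has type I by F1.

Let $\Omega$ be the set of the 24 coordinate pairs of $\tau$. After sign changes, $\tau$ just interchanges the two coordinates of each pair. Splitting $C$ into eigenspaces gives
$$C=\{(u+v,\;u-v):u\in A,\ v\in B\},\tag{1}$$
where $A,B\le\mathbb F_3^\Omega$ are self-dual. Their minimum weights are at least $15/2$, so both are extremal. Changing the sign of a coordinate in $A$ alone, or in $B$ alone, replaces $C$ by an equivalent code.

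The word in (1) has weight
$$2\,\mathrm{wt}\,u+2\,\mathrm{wt}\,v-3\,|\mathrm{supp}\,u\cap\mathrm{supp}\,v|.$$
By a *support* of a code we mean the support of one of its words. Since $C$ has minimum weight 15, we obtain the following.

**Lemma 2.** *The codes $A$ and $B$ have no common support of size 12. A support of size 9 of $A$ meets a support of size 9 of $B$ in at most 7 points.*

**Lemma 3.** *The only involutions of type I are $\pm\tau$. In particular, $T=\{\pm1,\pm\tau\}$ is normal in $G$.*

*Proof.* By F3, the words $(u,u)$ and $(v,-v)$ with $u\in A$, $v\in B$ of weight 24 account for all 96 words of weight 48. So $\tau$ is diagonal in the basis $(h_i)$. The same argument applies to every involution of type I. An involution of type II has no eigenvector of full weight.

Suppose that $\tau'\ne\pm\tau$ has type I. By the above, $\tau$ and $\tau'$ commute and $\tau\tau'$ also has type I. So the four-group $\langle\tau,\tau'\rangle$ acts freely on the coordinates. After sign changes it acts by permutations, with 12 regular orbits.

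For each of its four characters $\psi$, the $\psi$-eigenspace of $C$ is $\{u\otimes\psi:u\in C_\psi\}$, where $C_\psi$ is self-dual of length 12. The minimum weight of $C_\psi$ is at least $15/4$, so $C_\psi$ is a Golay code.

If $\psi\ne\psi'$, and $u\in C_\psi$ and $u'\in C_{\psi'}$ had the same support of size 6, then $u\otimes\psi+u'\otimes\psi'$ would have weight 12. So we have four pairwise disjoint systems $S(5,6,12)$, contrary to F4. ∎

Every $g\in G$ thus commutes or anticommutes with $\tau$, and induces a permutation $\bar g$ of $\Omega$. In the first case, $g$ induces automorphisms of $A$ and of $B$ with permutation part $\bar g$. In the second case, it induces a monomial map $A\to B$ with permutation part $\bar g$.

Let $\bar G$ and $\bar G_0$ be the images of $G$ and $C_G(\tau)$ in $\mathrm{Sym}(\Omega)$. Then $\bar G_0\le\Gamma(A)\cap\Gamma(B)$ and $[\bar G:\bar G_0]\le2$.

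**Lemma 4.** *The kernel of $G\to\bar G$ is $T$. Every involution in $\bar G\setminus\bar G_0$ has exactly two fixed points on $\Omega$.*

*Proof.* Suppose $\bar g=1$. By Lemma 2, $g$ cannot interchange $A$ and $B$. So it acts diagonally on each of them, hence as $\pm1$ on each. Thus $g\in T$.

Now suppose $g\tau=-\tau g$ and $g^2\in T$. Since $g$ commutes with $g^2$, we have $g^2=\pm1$. As $(g\tau)^2=-g^2$, we may assume $g^2=1$. By Lemma 3, $g$ has type II, so it fixes four coordinates.

On a pair that it stabilises, $g$ is a monomial involution anticommuting with the interchange, so it equals $\pm\mathrm{diag}(1,-1)$. Hence $g$ stabilises exactly two pairs. ∎

## 4. Coordinates for $Q_{24}$ and $P_{24}$

Label 24 points by $i$ and $i'$, with $i\in\mathbb Z/12$. Define permutations
$$r:\ i\mapsto i+1,\ \ i'\mapsto(i+1)';\qquad d:\ i\mapsto-i,\ \ i'\mapsto(-i)';\qquad z:\ i\leftrightarrow i'.$$
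Put
$$x=r^3,\qquad c=r^6,\qquad s=zd .$$
Let $\mu$ interchange $i$ and $i'$ for odd $i$ and fix the other points.

Let $R=\mathbb F_3[y]/(y^{12}+1)$. Identify $R^2$ with $\mathbb F_3^{24}$, placing the coefficients of $y^i$ in the two components at $i$ and $i'$. For $a\in R$, put
$$L(a)=\{(u,ua):u\in R\}.$$
Listing the coefficients of $1,y,\dots,y^{11}$, define
$$a_Q=(0,-,+,-,-,+,-,0,0,-,0,+),$$
$$a_P=(0,+,-,+,+,-,+,+,+,-,-,-).$$

**Lemma 5.**

*(i) $L(a_Q)$ is equivalent to $Q_{24}$, and $\langle x,s\rangle$ is a Sylow 2-subgroup of $\Gamma(L(a_Q))$.*

*(ii) $L(a_P)$ is equivalent to $P_{24}$, and $\Sigma=\langle z\rangle\times\langle x,d\rangle$ is a Sylow 2-subgroup of $\Gamma(L(a_P))$. The automorphisms inducing the central involution $z$ have square 1.*

*Proof.* For $q\in\{11,23\}$, write $\mathbb F_{q^2}=\mathbb F_q(\iota)$ with $\iota^2=-1$. Let $\mathrm{Im}$ denote the coefficient of $\iota$, and let $\chi$ be the quadratic character of $\mathbb F_q$. Choose representatives of the points of the projective line $\mathbb F_{q^2}^*/\mathbb F_q^*$. The Paley matrix is
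$$M=\big(\chi(\mathrm{Im}(\bar vw))\big)_{v,w},$$
with $v,w$ running over these representatives. The code $Q_{24}$ is the row space of $I+M$ for $q=23$. The code $P_{24}$ is the row space of $(I\mid M)$ for $q=11$.

(i) Let $q=23$, $\zeta=10-4\iota$ and $\eta=1+2\iota$. Then $\zeta$ has norm 1 and order 24, and $\eta$ has the nonsquare norm 5. Use the representatives $\zeta^i$ and $\eta\zeta^i$ for $0\le i<12$, labelled $i$ and $i'$.

Multiplication by $\zeta$ acts on the code as multiplication by $y$ and induces $r$. The map $v\mapsto\eta\bar v$ has the square determinant $-5$ and induces $s$. By F3, the group $\langle x,s\rangle$ of order 8 is a Sylow 2-subgroup.

The first row of $I+M$ is $(f_1,f_2)$, where
$$f_1=(+,-,+,-,-,-,+,-,-,-,+,-),$$
$$f_2=(+,+,-,-,+,+,+,+,-,+,-,-).$$
Multiplying out gives $f_1a_Q=f_2$. Also $f_1$ is a unit of $R$, since $y^{12}+1=(y^4+1)^3$ and $(1+y)f_1\equiv-1\pmod{y^4+1}$. So the code contains $L(a_Q)$, and equals it by dimension.

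(ii) Let $q=11$ and $\theta=1+3\iota$, which has norm $\theta^{12}=-1$. For $0\le i<12$, the values $\mathrm{Im}\,\theta^i$ are
$$0,3,6,4,3,10,1,1,3,7,6,8.$$
So these powers represent all 12 points. Applying $\chi$ to the list gives $a_P$. Since $M_{ij}=(-1)^i\chi(\mathrm{Im}\,\theta^{j-i})$, sign changes in the first half turn $P_{24}$ into $L(a_P)$.

Multiplication by $\theta$ induces $r$, and conjugation induces $d$. By F3, the group $\Sigma$ of order 16 is a Sylow 2-subgroup.

Finally, $M^2=I$ over $\mathbb F_3$, so interchanging the two halves preserves the row space of $(I\mid M)$. The automorphisms inducing $z$ are this involution and its negative. ∎

The group $\langle x,s\rangle$ is dihedral of order 8 and semiregular. The only nonidentity elements of $\Sigma$ with fixed points are $d$ and $cd$.

## 5. Reduction to three models

By Lemma 4, $\bar G$ has a subgroup $Y$ of order 16. Put $X=Y\cap\bar G_0$. Label $\Omega$ and adjust signs so that $A$ is one of the codes in Lemma 5 and $X$ lies in the Sylow subgroup given there.

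**Lemma 6.** *The group $\bar G_0$ has no elementary abelian subgroup of order 8 containing a nonidentity element with fixed points.*

*Proof.* Suppose $E$ is such a subgroup. By Lemma 5, both $A$ and $B$ are equivalent to $P_{24}$. For each of them separately, there is a labelling of $\Omega$ in which the code is $L(a_P)$ up to signs and $E=\langle z,c,d\rangle$.

Let $z_A,z_B\in E$ be the central involutions of $\Gamma(A)$ and $\Gamma(B)$. They are distinct. Otherwise, by Lemma 5(ii), a preimage in $C_G(\tau)$ would be an involution of type I outside $T$, contrary to Lemma 3.

Exactly two nonidentity elements of $E$ have fixed points, and their product is $c$ in either labelling. Either of them can serve as $d$ in either labelling, because conjugation by $x$ interchanges $d$ and $cd$. Choose the same $d$ for both labellings, with $d\ne z_Az_B$. Then $z_Ac$ and $z_Bc$ give distinct nonidentity elements of the four-group $W=E/\langle d\rangle$.

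The group $E$ has two regular orbits on $\Omega$. Let $\mathcal O_1$ and $\mathcal O_2$ be the sets of $d$-orbits in them. The group $W$ acts regularly on each $\mathcal O_j$, so a choice of base points identifies each $\mathcal O_j$ with $W$. Give $(p_1,p_2)\in\mathcal O_1\times\mathcal O_2$ the *label* $p_1p_2\in W$. Two pairs have the same label exactly when they lie in the same $E$-orbit.

Let $F$ be the set of four fixed points of $cd$. Call a label *$A$-good* if, for the pairs with that label, the 8-set $F\cup p_1\cup p_2$ lies in a support of size 9 of $A$. Define *$B$-good* in the same way.

In the standard labelling, $F=\{3,9,3',9'\}$. The words $(u,ua_P)$ with $u=y^3+y^9$ and $u=y^3-y^4-y^8-y^9$ have supports
$$F\cup\{5',7'\}\cup\{2',10'\}\cup\{6'\}\qquad\text{and}\qquad F\cup\{5',7'\}\cup\{4,8\}\cup\{0'\}.$$
Here $\{5',7'\}$ lies in one regular orbit, while $\{2',10'\}$ and $\{4,8\}=zc\{2',10'\}$ lie in the other.

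So the $A$-good labels contain a coset of $\langle z_Ac\rangle$ in $W$, and the $B$-good labels contain a coset of $\langle z_Bc\rangle$. Cosets of two different subgroups of order 2 in a four-group always meet. This contradicts Lemma 2. ∎

**Lemma 7.** *The group $X$ is semiregular and dihedral of order 8, and $Y$ is dihedral of order 16.*

*Proof.* If $|X|=16$, then $X=\Sigma$, contrary to Lemma 6. So $|X|=8$, and $X$ is abelian of exponent at most 4 or dihedral.

Suppose $X$ is not semiregular. Then it has index 2 in $\Sigma$ and contains $\langle c,d\rangle$. By Lemma 6, $X=\langle w,d\rangle$ with $w\in\{x,zx\}$.

This dihedral group has two classes of noncentral involutions, and only one class has fixed points. So $Y$ preserves both classes and induces only inner automorphisms on $X$. Hence some $k\in Y\setminus X$ centralises $X$, and $k^2\in\langle c\rangle$.

One of $k$ and $kw$ is then an involution outside $X$ that commutes with $w$. By Lemma 4 it has exactly two fixed points, and $w$ preserves this pair. But all cycles of $w$ have length 4, a contradiction.

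So $X$ is semiregular. As $16\nmid24$, some $t\in Y\setminus X$ has a fixed point. Then $t^2\in X$ has a fixed point, so $t^2=1$. The group $C_X(t)$ acts freely on the two fixed points of $t$, and therefore $|C_Y(t)|=4$.

A group of order 16 with an element whose centraliser has order 4 is dihedral, semidihedral or generalised quaternion. The maximal subgroups of these groups are cyclic, quaternion or dihedral. So $X$ is dihedral. Since there is an involution outside $X$, the group $Y$ is dihedral. ∎

The semiregular dihedral subgroups of order 8 in $\Sigma$ are $\langle x,s\rangle$ and $\langle zx,s\rangle$. The permutation $\mu$ commutes with $z$ and $d$ and conjugates $zx$ to $x$. So we may assume that $X=\langle x,s\rangle$ and that we are in one of three models:
$$\mathbf Q:\ A=L(a_Q),\qquad\mathbf P:\ A=L(a_P),\qquad\mathbf P':\ A=\mu L(a_P).$$

## 6. Proof of Theorem 1(b)

Choose an involution $t\in Y\setminus X$. Since $Y$ is dihedral,
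$$txt=x^{-1},\qquad tst=x^{\pm1}s.\tag{2}$$
By the first relation, the sum modulo 12 of the indices of $p$ and $t(p)$ is constant as $p$ runs through an $x$-orbit.

Both $t$ and $ct$ map the supports of $A$ onto those of $B$. Lemma 2 therefore gives:

> $(*)$ Neither $t$ nor $ct$ stabilises a support of size 12 of $A$, or an 8-subset of a support of size 9 of $A$.

We show that $(*)$ leaves only one possibility for the model and, after normalisation, for $t$.

### 6.1 Twelve cases

The two fixed points of $t$ form a $c$-orbit. Replacing $t$ by $sts$ if necessary, we may assume that they are unprimed.

Suppose $t$ stabilises one of the three $X$-orbits. The point stabilisers in $Y$ on that orbit are generated by involutions outside $X$. All these involutions are conjugate to $t$, so $t$ has a fixed point in the orbit. Hence $t$ stabilises exactly one $X$-orbit and interchanges the other two.

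Call the twelve $c$-orbits *cells*. Label them $0,\dots,5,0',\dots,5'$ by reducing indices modulo 6. On cells, $t$ commutes with $x$ and satisfies $ts=xst$.

So, for some $j\in\{0,1,2\}$, $t$ fixes the cells $j$ and $j+3$ and interchanges $(-j)'$ and $(3-j)'$. Its action on the other eight cells is determined by the image of one of them, for which there are four choices. This gives twelve cases.

| Case | Fixed cells | Transpositions of cells |
|---|---|---|
| 1 | 0, 3 | (0′ 3′)(1 5)(2 4)(1′ 2′)(4′ 5′) |
| 2 | 0, 3 | (0′ 3′)(1 2)(4 5)(1′ 5′)(2′ 4′) |
| 3 | 0, 3 | (0′ 3′)(1 1′)(4 4′)(2 5′)(5 2′) |
| 4 | 0, 3 | (0′ 3′)(1 4′)(4 1′)(2 2′)(5 5′) |
| 5 | 1, 4 | (2′ 5′)(0 2)(3 5)(0′ 1′)(3′ 4′) |
| 6 | 1, 4 | (2′ 5′)(0 5)(2 3)(0′ 4′)(1′ 3′) |
| 7 | 1, 4 | (2′ 5′)(0 1′)(3 4′)(2 0′)(5 3′) |
| 8 | 1, 4 | (2′ 5′)(0 4′)(3 1′)(2 3′)(5 0′) |
| 9 | 2, 5 | (1′ 4′)(0 4)(1 3)(0′ 5′)(2′ 3′) |
| 10 | 2, 5 | (1′ 4′)(0 1)(3 4)(0′ 2′)(3′ 5′) |
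| 11 | 2, 5 | (1′ 4′)(0 2′)(3 5′)(1 0′)(4 3′) |
| 12 | 2, 5 | (1′ 4′)(0 5′)(3 2′)(1 3′)(4 0′) |

In models $\mathbf P$ and $\mathbf P'$, the permutation $d$ preserves the supports of $A$ and normalises $X$. Conjugation by $d$ interchanges the cases
$$3\leftrightarrow4,\quad5\leftrightarrow9,\quad6\leftrightarrow10,\quad7\leftrightarrow12,\quad8\leftrightarrow11 .$$
In these two models it suffices to treat one case from each pair.

### 6.2 Cases excluded by the action on cells

Write $[u]$ for the support of $(u,ua_Q)$ in model $\mathbf Q$, and for the support of $(u,ua_P)$ in the other two models. The following sets are supports of $A$:

- $[u]$ and $s[u]$ in model $\mathbf Q$;
- $[u]$, $s[u]$ and $z[u]$ in model $\mathbf P$;
- $\mu[u]$ and $d\mu[u]$ in model $\mathbf P'$.

We describe a support $S$ by its *full cells*, meaning the cells contained in $S$, and its remaining *single points*.

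Suppose that $t$ permutes the full cells of $S$ and interchanges the cells of two single points. Then one of $t$ and $ct$ interchanges these two points, and both stabilise the union of the full cells. This contradicts $(*)$ if $|S|=9$ and there are three full cells, or if $|S|=12$ and there are five.

Each row of the next table gives such a support for the cases listed. A row is checked by one multiplication in $R$ and a comparison with the table in §6.1.

| Model | Cases | Support $S$ | Full cells (mod 6) | Single points (mod 12) |
|---|---|---|---|---|
| Q | 1 | $[1+y^4-y^6+y^8]$ | 0, 1′, 2′, 4′, 5′ | 4, 8 |
| Q | 2 | $s[y^2+y^4]$ | 1, 2, 3 | 4, 8′, 10′ |
| Q | 3 | $s[y-y^2+y^5+y^7-y^8]$ | 2, 3, 4, 4′, 5′ | 7, 7′ |
| Q | 4, 8 | $s[y^2-y^5-y^{11}]$ | 3, 4, 1′ | 0, 7, 10′ |
| Q | 6 | $[y+y^7]$ | 1, 1′, 2′, 3′, 5′ | 0′, 10′ |
| Q | 9 | $[y^2-y^5-y^{11}]$ | 5, 2′, 3′ | 2, 0′, 5′ |
| Q | 10 | $s[y^4+y^6]$ | 0, 1, 5 | 2, 6′, 8′ |
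| Q | 11, 12 | $[y-y^2+y^4+y^8]$ | 2, 1′, 4′ | 1, 4, 3′ |
| P | 1 | $[1+y^2-y^4-y^6]$ | 0, 1′, 2′, 4′, 5′ | 2, 4 |
| P | 2 | $[1-y^3-y^6]$ | 0, 1′, 5′ | 3, 2′, 4′ |
| P | 3 | $[y^2+y^3-y^5+y^9-y^{11}]$ | 3, 5, 2′ | 2, 1′, 11′ |
| P | 6 | $s[y^2-y^6]$ | 0, 4, 5 | 8, 6′, 10′ |
| P | 7 | $[1+y-y^3+y^6+y^7]$ | 0, 1, 1′ | 3, 9′, 10′ |
| P | 8 | $z[1-y^3-y^6]$ | 1, 5, 0′ | 2, 4, 3′ |
| P′ | 1, 5 | $\mu[1-y^4+y^8]$ | 1, 3, 5 | 0, 4, 8 |
| P′ | 3 | $\mu[y^4-y^8-y^{10}-y^{11}]$ | 3, 4, 5, 2′, 4′ | 8, 11′ |
| P′ | 6 | $\mu[y^2-y^5-y^8]$ | 1, 2, 3 | 4′, 5′, 6′ |
| P′ | 11, 12 | $\mu[y-y^6+y^7]$ | 5, 1′, 4′ | 6, 9, 2′ |

For example, in the sixth row,
$$(y^2-y^5-y^{11})a_Q=-1+y^2+y^3+y^5-y^8+y^9,$$
so $S=\{2,5,11,0',2',3',5',8',9'\}$. In case 9, $t$ fixes the cell $5$, interchanges the cells $2'$ and $3'$, and interchanges the cells $0'$ and $5'$. So $t$ or $ct$ stabilises $S\setminus\{2\}$.

The remaining possibilities are $(\mathbf Q,7)$, $(\mathbf P',2)$, $(\mathbf P,5)$ and $(\mathbf Q,5)$.

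### 6.3 The four remaining possibilities

All labels below denote points, with indices modulo 12. In each case we first normalise one value of $t$, replacing $t$ by $ct$ if necessary.

**Model $\mathbf Q$, case 7.** Assume $t(8)=6'$, so that $t(5)=9'$. Also $t$ stabilises $\{1,7\}$, and $t(9)\in\{4',10'\}$. So the support
$$s[y^2-y^3-y^6-y^8]=\{1,5,7,8,9,4',6',9',10'\}$$
contains a $t$-invariant 8-set, contrary to $(*)$.

**Model $\mathbf P'$, case 2.** Consider the supports
$$S=\mu[y-y^5-y^8]=\{3,7,8,9,1',2',4',5',10'\},$$
$$dS=\{3,4,5,9,2',7',8',10',11'\}.$$
Assume $t(1')=5'$, so that $t(7')=11'$. The set $\{3,9\}$ is $t$-invariant, $t(2')\in\{4',10'\}$, and $t(10')\in\{2',8'\}$.

- If $t(7)=8$, then $S$ contains the invariant 8-set $\{3,9,7,8,1',5',2',t(2')\}$.
- Otherwise $t(7)=2$, so $t(4)=5$. Then $dS$ contains the invariant 8-set $\{3,9,4,5,7',11',10',t(10')\}$.

Both alternatives contradict $(*)$.

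**Model $\mathbf P$, case 5.** Assume $t(0)=2$, so that $t(3)=11$, $t(6)=8$ and $t(9)=5$. The set $\{1,4,7,10\}$ is $t$-invariant, and $t(0')\in\{1',7'\}$. Consider
$$S_1=z[1+y-y^2]=\{3,5,6,8,9,11,0',1',2'\},$$
$$S_2=s[y^2-y^3]=\{1,4,5,7,8,9,10,9',10'\}.$$

- If $t(0')=1'$, then $t$ stabilises $S_1\setminus\{2'\}$.
- If $t(0')=7'$, then $t(9')=10'$, and $t$ stabilises $S_2\setminus\{8\}$.

Both alternatives contradict $(*)$.

**Model $\mathbf Q$, case 5.** Again assume $t(0)=2$. We have $t(5')\in\{2',8'\}$ and $t(0')\in\{1',7'\}$. Consider
$$S_3=s[y^4-y^7]=\{0,1,5,6,7,8,9,5',8'\},$$
$$S_4=[y-y^4-y^7-y^8-y^{10}]=\{1,4,7,8,10,1',5',6',8'\}.$$

If $t(5')=8'$, then $t$ stabilises $S_3\setminus\{0\}$. So $(*)$ forces $t(5')=2'$, and hence $ct(5')=8'$.

If now $t(0')=1'$, then $ct(6')=1'$, and $ct$ stabilises $S_4\setminus\{8\}$. So $(*)$ forces $t(0')=7'$.

It follows that $t(i')=(7-i)'$ for all $i$, and that $t(i)=2-i$ for $i\not\equiv1\pmod3$. Since $tst(0)=9'$, relation (2) reads $tst=x^{-1}s$. Thus
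$$t(1)=ts(11')=x^{-1}st(11')=1.$$
Altogether,
$$t(i)=2-i,\qquad t(i')=(7-i)'\qquad\text{for all }i\in\mathbb Z/12.\tag{3}$$

### 6.4 Conclusion

We have shown that, up to equivalence, $C$ is given by (1), where $A=L(a_Q)$ and $B$ is obtained from $A$ by the permutation (3) and sign changes. As noted in §3, sign changes in $B$ do not affect the equivalence class of $C$.

So, up to equivalence, at most one extremal code of length 48 has a group of order divisible by 64. The Pless code $P_{48}$ is such a code. Hence $C$ is equivalent to $P_{48}$, which proves (b).

Finally, suppose that $C$ is equivalent to neither $Q_{48}$ nor $P_{48}$. By Nebe's theorem, $|G|=2^a3^b$. Part (a) gives $b\le1$, and part (b) gives $a\le5$. So $|G|$ divides 96, and Theorem 1 is proved. ∎
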